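\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\C{\mathbb C}\def\PP{\mathbb P}
\def\bA{\mathbf A}\def\bD{\mathbf D}\def\bE{\mathbf E}\def\bS{\mathbf S}
\def\cS{\mathcal S}\def\cK{\mathcal K}\def\cN{\mathcal N}
\def\cM{\mathcal M}\def\cH{\mathcal H}\def\cO{\mathcal O}
\def\kk{\Bbbk}\def\eps{\varepsilon}
\def\OO{\mathrm O}\def\SO{\mathrm{SO}}
\DeclareMathOperator{\discr}{discr}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\art}{art}

\title{On the fields of definition of maximizing sextics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

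\begin{abstract}
We prove that two maximizing plane sextics, irreducible or not, are Galois
conjugate if and only if they have the same lattice type. Each of them has a
smallest field of definition, which is an explicit subfield of a ring class
field. If this field has degree $n>2$, its Galois group is dihedral of
order~$2n$, with exactly one exception.
\end{abstract}

\maketitle

\section{Introduction}

A plane sextic $D\subset\PP^2$ is \emph{maximizing} if its singularities are
simple and its total Milnor number takes the largest possible value~$19$.
Such a curve is rigid and can be defined over a number field~\cite{Persson}.
One can ask which of these curves are Galois conjugate, whether a curve has a
smallest field of definition, and what this field is.

For irreducible sextics with double points only, these questions were answered
by Degtyarev \cite[Theorem~1.1]{D:ACC}, by examining the equations found
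in~\cite{D:ACC} and by Orevkov~\cite{Orevkov}, see also~\cite{ACC}. The $n$
curves with given singularities are conjugate over a minimal field of
degree~$n$, whose Galois group is dihedral of order~$2n$ if $n>2$. The same is
checked in~\cite{D:ACC} for eight sets of singularities with a triple point,
and an extension to all irreducible curves is suggested. That curves of the
same lattice type tend to be conjugate had been observed in~\cite{D:JAG}, cf.\
\cite[Problem~4.3.9]{D:survey}.

Two general results are close to ours. By Shimada~\cite{Shimada:conj} and
Sch\"utt~\cite{Schuett}, the transcendental lattices of the conjugates of~$D$
fill a genus; however, this lattice does not determine the curve. By
Bresciani~\cite{Bresciani}, a plane curve with finitely many automorphisms is
defined over an extension of degree at most three of its field of moduli; in
general, the extension cannot be avoided.

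\subsection{Principal results}
Curves are considered up to projective equivalence. Let $X$ be the
$K3$-surface resolving the double plane ramified at~$D$. The \emph{lattice
type} of~$D$ is the isomorphism class of the N\'eron--Severi lattice~$N$
of~$X$, equipped with the pull-back~$h$ of a line and the set of classes of
the exceptional curves. It is clearly a Galois invariant. There are $629$
lattice types of maximizing sextics, see~\cite{Shimada:lattice,Yang}; we do
not use their list.

\begin{theorem}\label{th.main}
Let $n$ be the number of maximizing sextics of a given lattice type.
\begin{enumerate}
\item There are a number field~$\kk$ of degree~$n$ and a sextic over~$\kk$
whose images under the $n$ embeddings $\kk\hookrightarrow\C$ are these $n$
curves.
\item The coefficient field of any equation of one of the curves contains the
corresponding image of~$\kk$.
\item If $n>2$, the Galois group of the normal closure of~$\kk$ is dihedral of
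order~$2n$, unless the set of singularities is $\bA_{11}+\bA_7+\bA_1$. This
set has one lattice type, with $n=4$ and $\kk=\Q(\sqrt{-1},\sqrt3)$.
\end{enumerate}
\end{theorem}

The field~$\kk$ can be found without equations. Let $T$ be the transcendental
lattice of~$X$. Put $\Delta:=\det T$ and $K:=\Q(\sqrt{-\Delta})$, and let $H$
be the ring class field of the order $\cO\subset K$ of discriminant~$-\Delta$.

\begin{theorem}\label{th.field}
The field~$\kk$ is the subfield of~$H$ fixed by $\Phi(U\cap\OO^\pm)$. Here $U$
is the group of adelic isometries of~$T$ matching the symmetries of the
lattice type, see \S\ref{s.U}, and $\Phi\colon\OO^\pm\to\Gal(H/\Q)$ is the
reciprocity map~\eqref{eq.Phi}.
\end{theorem}

\begin{theorem}\label{th.irreducible}
Irreducible maximizing sextics with the same set of singularities have the
same lattice type. For those that have a triple point or are of torus type,
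either $\kk=\Q$ or $\kk$ is given by Table~\ref{tab}.
\end{theorem}

\begin{table}[ht]
\caption{Minimal fields (parentheses indicate torus type)}\label{tab}
\small
\begin{tabular}{lp{9.3cm}}
\hline
$\kk$&Singularities\\
\hline
$\Q(\sqrt{-1})$&$\bE_8+\bE_7+\bA_4$, \ $\bE_8+\bA_7+\bA_4$, \ $\bE_7+\bA_{12}$, \
 $\bE_7+\bA_8+\bA_4$, \ $(\bA_8+\bA_5+\bA_2)+\bA_4$\\
$\Q(\sqrt{-2})$&$\bD_7+\bA_{10}+\bA_2$\\
$\Q(\sqrt{-3})$&$\bE_8+\bE_6+\bA_5$, \ $\bE_8+\bA_{11}$, \ $\bE_8+\bA_6+\bA_5$, \
 $\bE_7+\bE_6+\bA_6$, \ $\bE_6+\bA_{13}$, \ $\bE_6+\bA_{12}+\bA_1$, \
 $\bE_6+\bA_7+\bA_6$\\
$\Q(\sqrt{-7})$&$\bE_8+\bD_5+\bA_6$, \ $\bE_7+2\bA_6$, \ $\bD_{13}+\bA_6$, \
 $\bD_7+2\bA_6$, \ $\bD_5+\bA_8+\bA_6$\\
$\Q(\sqrt{-15})$&$\bD_5+\bA_{14}$\\
$\Q(\sqrt2)$&$\bE_6+\bD_5+\bA_6+\bA_2$, \ $\bD_5+\bA_6+2\bA_4$\\
$\Q(\sqrt3)$&$\bE_7+\bA_{10}+\bA_2$, \ $\bE_6+\bA_5+2\bA_4$, \ $(2\bE_6+\bA_5)+\bA_2$\\
$\Q(\sqrt5)$&$\bE_8+\bA_5+\bA_4+\bA_2$, \ $\bE_7+\bE_6+\bA_4+\bA_2$, \
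 $\bE_6+\bA_7+\bA_4+\bA_2$, \ $(\bE_6+\bA_5+2\bA_2)+\bA_4$\\
$\Q(\sqrt6)$&$\bD_7+\bA_8+\bA_4$\\
$\Q(\sqrt{21})$&$\bE_7+\bA_6+\bA_4+\bA_2$\\
$\Q(\sqrt{33})$&$\bE_6+\bA_{10}+\bA_3$\\
\hline
\multicolumn{2}{l}{Cubic fields, by discriminant}\\
$-44$&$\bE_8+\bA_{10}+\bA_1$, \ $\bE_6+\bA_{10}+\bA_2+\bA_1$\\
$-104$&$\bD_7+\bA_{12}$\\
$-108$&$\bE_8+\bA_8+\bA_2+\bA_1$, \ $(\bE_6+\bA_8+\bA_2)+\bA_2+\bA_1$\\
$-135$&$\bE_6+\bA_8+\bA_4+\bA_1$\\
$-140$&$\bE_8+\bA_6+\bA_4+\bA_1$, \ $\bE_6+\bA_6+\bA_4+\bA_2+\bA_1$\\
$-216$&$\bE_6+\bD_5+\bA_8$\\
$-300$&$\bE_6+\bA_9+\bA_4$\\
$-440$&$\bD_5+\bA_{10}+\bA_4$\\
$-1080$&$\bD_5+\bA_8+\bA_4+\bA_2$\\
\hline
\end{tabular}
\end{table}

Some entries of the table were known from equations, see,
e.g.,~\cite{D:ACC,OkaPho}. Since the algebraic fundamental group is a Galois
invariant, we also have the following consequence of Theorem~\ref{th.main}.

\begin{corollary}
For a maximizing sextic~$D$, the profinite completion of
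$\pi_1(\PP^2\smallsetminus D)$ depends only on the lattice type.\qed
\end{corollary}

\subsection{The idea}
The curves of a given lattice type are encoded by adelic double cosets, much
as in Miranda--Morrison's theory~\cite{MM}, which was applied to
non-maximizing sextics in~\cite{AD}. The Galois action on the cosets is given
by complex multiplication~\cite{Rizov}, cf.~\cite{Schuett,Valloni}. It is
transitive because the Dynkin graph has enough symmetries to reverse the
orientation at each odd prime separately.

The descent to the field of moduli is elementary and rests on the number~$19$.
We borrow the use of quotient curves from D\`ebes--Emsalem~\cite{DE}, and that
of invariant points and corestriction from~\cite{Bresciani}.

\subsection{Contents of the paper}
The symmetries are constructed in \S\ref{S.K3}, the Galois action is described
in \S\ref{S.Galois}, and the descent is carried out in \S\ref{S.descent}. In
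\S\ref{S.computation} we compute the Galois groups for reducible curves. The
three theorems are proved in \S\ref{S.proofs}.

\section{The covering $K3$-surface}\label{S.K3}

The goal of this section is Proposition~\ref{prop.reflection}.

\subsection{Terminology and notation}
We use discriminant forms as in~\cite{Nikulin}. A subscript~$p$ denotes the
$p$-primary part of a finite group or the $p$-adic completion of a lattice,
and $\ell$ is the minimal number of generators.

The exceptional curves span a negative definite root lattice $\bS\subset N$ of
rank~$19$; we identify its summands with the singular points of~$D$. Put
\[
\cS:=\discr(\bS\oplus\Z h),\qquad \cK:=N/(\bS\oplus\Z h)\subset\cS,\qquad
\cN:=\discr N=\cK^\perp/\cK.
\]
The lattice~$T$ is even, positive definite, and of rank two, and $H^2(X,\Z)$
identifies $\discr T$ with~$-\cN$. Hence
$\Delta=2\lvert\det\bS\rvert/|\cK|^2$ and $\ell(\cN_p)\le2$. The
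\emph{support} of a subset of~$\cS$ consists of the points~$P$ for which its
projection to $\discr P$ is nonzero.

The group $\discr\bA_{k-1}=\Z/k$ has a generator~$\alpha$ such that the
shortest vectors in~$i\alpha$, $0\le i\le k$, have square $-i(k-i)/k$. The
groups of $\bE_6$ and $\bE_7$ are $\Z/3$ and $\Z/2$, with shortest squares
$-4/3$ and $-3/2$. Those of $\bD_{\rm odd}$ and $\bD_{\rm even}$ are $\Z/4$
and $(\Z/2)^2$. The \emph{flip} of a point is a symmetry of order two of its
Dynkin graph. For $\bD_{\rm even}$, it fixes a class of square~$-1$ and
transposes the two other nonzero classes. In all other cases it acts on
$\discr P$ as~$-1$.

\begin{theorem}[see \cite{D:JAG,Yang}]\label{th.types}
The lattice~$N$ has the following properties.
\begin{enumerate}
\item All vectors of square~$-2$ orthogonal to~$h$ lie in~$\bS$.
\item There is no vector~$u$ with $u^2=0$ and $u\cdot h=1$.
\end{enumerate}
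Conversely, any finite index extension $N\supset\bS\oplus\Z h$ with these
properties, together with any primitive embedding into the $K3$-lattice, is
realized by a sextic.
\end{theorem}

By~(1), the shortest vectors in a nonzero class of $\cK\cap\discr\bS$ have
even square at most~$-4$.

\subsection{The group $U$}\label{s.U}
Let $G$ be the group of the symmetries of the Dynkin graph of~$\bS$
preserving~$\cK$, i.e., the automorphism group of the lattice type. Let
$\hat T:=\prod_pT_p$, and let $U\subset\OO(\hat T)$ be the open subgroup of
all $u=(u_p)$ that act on~$\cN$ in the same way as some $g\in G$. Each
$g\in G$ is matched by such a~$u$, since any isomorphism between the
discriminant forms of two isomorphic even $p$-adic lattices is induced by an
isometry \cite[Theorem~1.9.5]{Nikulin}.

\begin{proposition}\label{prop.reflection}
For each odd prime~$p$, there is $u\in U$ with $\det u_p=-1$ and $u_q=1$ for
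all $q\ne p$.
\end{proposition}

\begin{proof}
If $\ell(\cN_p)\le1$, take the reflection against a vector of~$T_p$ whose
square is a unit. So let $\ell(\cN_p)=2$. Then $\cN_p/p\cN_p=T_p^*/pT_p^*$,
and we need $g\in G$ of determinant~$-1$ on this space and acting trivially
on all $\cN_q$, $q\ne p$. Either of the following will do:
\begin{itemize}
\item[(a)] the flip of a point~$P$ outside the support of~$\cK_p$ with
$\lvert\discr P\rvert=p^i$ or $2p^i$, $i\ge1$;
\item[(b)] an involution exchanging two points $\bA_{p^i-1}$ and fixing
$\cK_p$ pointwise.
\end{itemize}
Indeed, such a symmetry fixes~$\cK$ and all $\cS_q$, $q\ne p$. Its
$(-1)$-eigenspace in~$\cS_p$ is cyclic, nonzero, and orthogonal to~$\cK$, and
so maps isomorphically onto that in~$\cN_p$.

If $\cK_p=0$, exactly two points contribute to~$\cS_p$. One of them has
Milnor number $\mu\le9$, and (a) applies to it. Assume that $\cK_p\ne0$.

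If $p\ge5$, then $\cS_p$ is a vector space of dimension $2+2\dim\cK_p\ge4$.
Hence $p=5$, $\bS\supset4\bA_4$, and $\dim\cK_5=1$. Two of the four
coordinates of a generator of~$\cK_5$ agree up to sign, and (b) applies.

Let $p=3$, so that $|\cS_3|\ge9|\cK_3|^2$. Following~\cite{D:Oka}, define the
\emph{weights} $w(\bA_{3k-1})=k$, $w(\bE_6)=2$, and ignore the other points.
One has $\mu=2w$ for a cusp and $\mu\ge5w/2$ otherwise. Thus, the total weight
is at most~$9$, and a set of weight~$8$ or~$9$ contains at least two or seven
cusps, respectively. A class of order~$3$ in $\discr P$ has shortest square
$-2w(P)/3$. Therefore, the support of an element of order~$3$ in~$\cK$ has
weight~$6$ or~$9$. If $\cK$ had an element of order~$9$, it would follow that
$\bS$ contains $2\bA_8$ or~$\bA_{17}$, and then $|\cS_3|\le3^5$ is too small.
So $\cK_3$ is a vector space, and each point~$P$ defines a linear
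form~$\lambda_P$ on it, up to sign.

Given a plane in~$\cK_3$, divide its support into four classes according to
the kernel of~$\lambda_P$. Any three classes have total weight~$6$ or~$9$, so
the weights of the classes are $(2,2,2,2)$ or $(3,3,3,0)$. In both cases, some
class contains two cusps. If $\dim\cK_3=2$, this gives~(b). If
$\dim\cK_3\ge3$, each $\ker\lambda_P$ contains a plane, so the points other
than~$P$ have weight at least~$8$. Then $\bS\supset9\bA_2$ and $\ell(\cN_3)$
is odd, a contradiction.

Finally, let $\dim\cK_3=1$. A point outside the support has $\mu\le7$ and
gives~(a), and two cusps in the support give~(b). Otherwise, the total weight
is~$6$ and there is at most one cusp. Since $|\cS_3|\ge81$, the weights are
$(3,3)$ or $(3,2,1)$. In the former case, (b) applies to $2\bA_8$. In the
latter, $|\cN_3|=9$ and there is $x\in\cK^\perp_3$ projecting to a generator
of $\discr\bA_8$. As $3x\notin\cK$, the group~$\cN_3$ is cyclic, a
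contradiction.
\end{proof}

\section{The Galois action}\label{S.Galois}

From now on, $\kk\subset\C$ denotes the \emph{field of moduli} of~$D$, i.e.,
the fixed field of the stabilizer in $\Aut\C$ of the projective class of~$D$.

\subsection{Complex multiplication}
Let $V:=T\otimes\Q$, and denote by $\hat V$, $\hat K$, $\hat\cO$ the tensor
products with~$\hat\Z$. The Hodge endomorphisms of~$V$ form the field~$K$,
embedded into~$\C$ by the action on~$H^{2,0}$. The Hodge isometries form
$\SO(V)$, the group of elements of norm one. By Hilbert's Theorem~90,
$\SO(\hat V)=\{s/\bar s\mid s\in\hat K^\times\}$.

Each $\sigma\in\Aut\C$ induces an isometry
$\sigma_*\colon H^2(X,\hat\Z(1))\to H^2(X^\sigma,\hat\Z(1))$ taking the class
of a curve to that of its conjugate. For the complex conjugation, $\sigma_*$
is defined over~$\Z$ and interchanges $H^{2,0}$ and~$H^{0,2}$.

\begin{theorem}[Rizov~\cite{Rizov}, see also \cite{Valloni}]\label{th.CM}
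Let $\sigma\in\Aut(\C/K)$, and let $s\in\hat K^\times$ be such that
$\art(s)=\sigma|_{K^{\rm ab}}$. Then $\sigma_*|_{\hat V}=\theta\circ(s/\bar s)$
for a Hodge isometry $\theta\colon V\to T(X^\sigma)\otimes\Q$.
\end{theorem}

The sign convention for the Artin map $\art$ plays no role below.

Recall \cite{Cox} that $\art$ identifies $\Gal(H/K)$ with the class group
$\hat K^\times/K^\times\hat\cO^\times$, and that the complex conjugation acts
on this group by inversion. Let $\OO^\pm\subset\OO(\hat V)$ consist of the
elements whose determinant is the same at all primes. It is generated by
$\SO(\hat V)$ and any reflection $\tau\in\OO(V)$. We obtain an epimorphism
\begin{equation}\label{eq.Phi}
\Phi\colon\OO^\pm\to\Gal(H/\Q),\qquad s/\bar s\mapsto\art(s),\quad
\tau\mapsto\text{complex conjugation}.
\end{equation}
Its kernel is $\SO(V)Z$, where $Z:=\{s/\bar s\mid s\in\hat\cO^\times\}$. The
subgroup~$Z$ is normal in $\OO(\hat V)$, and $Z\subset U$. Indeed, one has
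$\cO T=T$ and $\sqrt{-\Delta}\,T^*=T$, whereas
$s/\bar s-1\in\sqrt{-\Delta}\,\hat\cO$.

\subsection{The field of moduli}

\begin{proposition}\label{prop.moduli}
The group $\Aut\C$ acts transitively on the sextics of the same lattice type
as~$D$. The stabilizer of~$D$ is the preimage of $\Phi(U\cap\OO^\pm)$.
\end{proposition}

\begin{proof}
Let $D'$ be such a sextic, with the associated objects $N'$, $T'$,~$V'$.
Choose an isomorphism $\varphi\colon N\to N'$ of the lattice types. The
lattices $T$ and~$T'$ are in the same genus \cite[Corollary~1.9.4]{Nikulin}.
Hence, there is an isometry $\psi\colon\hat T\to\hat T'$ agreeing
with~$\varphi$ on the discriminants. There is also an isometry
$\eta\colon V'\to V$; composing with~$\tau$ if necessary, we make it a Hodge
isometry. The class of $x(D'):=\eta\psi$ in
\begin{equation}\label{eq.cosets}
\SO(V)\backslash\OO(\hat V)/U
\end{equation}
does not depend on the choices, and $x(D)=1$.

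This class determines~$D'$. If $D''$ has the same class, the choices can be
made so that $\eta'\psi'=\eta''\psi''$. Then $(\eta'')^{-1}\eta'$ is a Hodge
isometry $T'\to T''$ agreeing with $\varphi''(\varphi')^{-1}$ on the
discriminants. The two glue to a Hodge isometry of the cohomology lattices.
It respects~$h$ and the exceptional classes, so it takes an ample class to an
ample class. By the Torelli theorem, it comes from an isomorphism of the
surfaces respecting~$h$, whence $D'\cong D''$.

For the conjugate $(D')^\sigma$ we can use $\sigma_*\varphi$
and~$\sigma_*\psi$. If $\sigma$ fixes~$K$, we use $\eta\theta^{-1}$, with
$\theta$ as in Theorem~\ref{th.CM}; since $\eta$ is $K$-linear, $x(D')$ is
multiplied on the left by $s/\bar s$. For the complex conjugation, we use
$\tau\eta\sigma_*^{-1}$, and $x(D')$ is multiplied by~$\tau$. As $\ker\Phi$
acts trivially on~\eqref{eq.cosets}, each~$\sigma$ acts by the left
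multiplication by any element of $\Phi^{-1}(\sigma|_H)$. This gives the
stabilizer.

Since $U$ is closed, Proposition~\ref{prop.reflection} shows that it contains
elements with $u_2=1$ and arbitrary determinants at the odd primes. Hence
$\OO(\hat V)=\OO^\pm U$, and the action is transitive.
\end{proof}

Thus, $\kk K$ is a Galois extension of~$\Q$ with the group $C\rtimes\Z/2$,
where
\[
C:=\Gal(\kk K/K)=\Gal(H/K)/\Phi(U\cap\SO(\hat V))
\]
and $\Z/2$ acts by inversion.

\begin{corollary}\label{cor.K}
One has $K\subset\kk$ if and only if $\det u_2=1$ for all $u\in U$. In this
case, $T=T^\circ(2)$ for an even lattice~$T^\circ$, and all elements of order
two in~$\cN$ have integral squares.
\end{corollary}

\begin{proof}
The first statement follows from Propositions~\ref{prop.reflection}
and~\ref{prop.moduli}. The reflection against a vector of square $2\bmod4$
acts trivially on $\discr T_2$, so there is no such vector. The elements of
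order two are the classes~$y/2$, $y\in T$.
\end{proof}

\subsection{Quadratic subfields}\label{s.genus}
Write $\Delta=2^am$ with $m$ odd, and let $\omega$ be the number of prime
divisors of~$m$. By genus theory \cite{Cox,HK}, the \emph{genus field}, i.e.,
the maximal subextension of $H/K$ of exponent two, is generated over~$\Q$ by
the roots $\sqrt{\pm p}$, where $p\mid m$ and $\pm p\equiv1\bmod4$, together
with
\begin{itemize}
\item $\sqrt{-1}$ if $a=4$, or if $a=2$ and $m\equiv1\bmod4$;
\item $\sqrt{\mp2}$ if $a=3$ and $m\equiv\pm1\bmod4$;
\item both $\sqrt{-1}$ and $\sqrt2$ if $a\ge5$.
\end{itemize}

Let $\eps_p\in\SO(\hat V)$ be $-1$ at~$p$ and $1$ elsewhere. For $p$ odd,
flipping all points that contribute to~$\cS_p$, we see that $\eps_p\in U$
unless one of these points is $\bA_{11}$, $\bA_{14}$, or~$\bA_{19}$. If
$\bS\supset2\bA_{p-1}$ and $\cK_p=0$, then $U$ also contains the
rotation~$\rho_p$ of~$T_p$ through a right angle: it matches the transposition
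of the two points followed by one flip. These two elements are $s/\bar s$ for
$s_p=\sqrt{-\Delta}$ and $s_p=1+\rho_p$, of norms~$\Delta$ and~$2$. Hence,
they act via~$\Phi$ on $\sqrt e\in H$, $e\in\Q$, by the Hilbert symbols:
\begin{equation}\label{eq.Hilbert}
\eps_p\colon\sqrt e\mapsto(e,\Delta)_p\sqrt e,\qquad
\rho_p\colon\sqrt e\mapsto(e,2)_p\sqrt e.
\end{equation}

\section{The descent}\label{S.descent}

In this section we prove the following statement.

\begin{proposition}\label{prop.descent}
Each maximizing sextic has an equation over its field of moduli.
\end{proposition}

\subsection{Invariant points}
Take a model of~$D$ over~$\bar\Q$. The group $\Aut D\subset\mathrm{PGL}_3$ is
finite, since so is $\Aut(X,h)$. Let $E$ be the group of the semilinear
transformations of $\PP^2(\bar\Q)$ preserving~$D$. It is a profinite extension
of $\Gal(\bar\Q/\kk)$ by $\Aut D$. Each open subgroup $F\subset E$ fits into
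an exact sequence
\[
1\to A_F\to F\to\Gal(\bar\Q/\kk_F)\to1,
\]
and we say that $F$ \emph{splits} if the sequence has a continuous section.

\begin{lemma}\label{lem.flag}
Let $F$ fix a point~$P$, and let $\Pi$ be the pencil of lines through~$P$.
Then $F$ has a split open subgroup~$F'$ with $[\kk_{F'}:\kk_F]\le2$. The
group~$F$ itself splits if it has an orbit of odd length in~$\Pi$ or if $A_F$
acts on~$\Pi$ through a non-cyclic group.
\end{lemma}

\begin{proof}
The action of~$F$ descends the rational curve $\Pi/A_F$ to a conic
over~$\kk_F$. This conic has a point over an extension of degree at most two.
Under either extra assumption, it has a divisor of odd degree (the image of
the orbit, or the three branch points), and hence a rational point. Passing to
the stabilizer of a line over such a point, we are reduced to showing that a
group~$F$ fixing $P$ and a line $l\subset T_P\PP^2$ splits.

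The finite group~$A_F$ acts faithfully on $l\oplus(T_P\PP^2/l)$ and thus
embeds into~$\mathbb G_m^2$. The complement~$Y$ of the two axes is a
$\mathbb G_m^2$-torsor on which $F$ acts semilinearly. So $Y/A_F$ descends to
a torsor over~$\kk_F$ under the split torus $\mathbb G_m^2/A_F$. By Hilbert's
Theorem~90, it has a rational point. The stabilizer in~$F$ of a preimage of
this point is a section.
\end{proof}

\subsection{Reduction to an involution}

\begin{lemma}\label{lem.node}
If $E$ does not split, there is a node~$P$ of~$D$ and an open subgroup
$F\subset E$ fixing~$P$ such that all $F$-orbits in~$\Pi$ have even length and
some $\iota\in A_F$ acts on $T_P\PP^2$ as~$-1$.
\end{lemma}

\begin{proof}
Let $E'$ be a minimal open subgroup with $\kk_{E'}=\kk$, and let $A:=A_{E'}$.
By the Frattini argument, all Sylow subgroups of~$A$ are normal in~$E'$.
Hence $A$ and its preimage $\tilde A\subset\mathrm{SL}_3$ are nilpotent. Since
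$3\nmid19$, the Sylow $3$-subgroup fixes a singular point of~$D$. An
irreducible three-dimensional representation of a nilpotent group is
irreducible on the Sylow $3$-subgroup; so, that of~$\tilde A$ is reducible. If
it had an irreducible summand of dimension two, then $A$ would have a unique
fixed point, and no invariant line through this point. By
Lemma~\ref{lem.flag}, $E'$ would split. Therefore, $A$ is abelian and $E'$
defines a nonzero class $\zeta\in H^2(\kk,A)$.

Let $n_P$ be the length of the $E'$-orbit of a singular point~$P$. Applying
Lemma~\ref{lem.flag} to the stabilizer of~$P$ and using restriction and
corestriction, we get $2n_P\zeta=0$. The greatest common divisor of all~$n_P$
divides~$19$, and $n_P\le15$. Hence $2\zeta=0$. Choose~$P$ with $n_P$ odd, and
let $F\subset E'$ be its stabilizer. Then $F$ does not split, as otherwise
$n_P\zeta=0$.

By Lemma~\ref{lem.flag}, all $F$-orbits in~$\Pi$ have even length. The tangent
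cone of~$D$ at~$P$ has degree two or three, so $P$ is a node. The class of~$F$
in $H^2(\kk_F,A_F)$ has order two, so $|A_F|$ is even. The group~$A_F$ acts
on~$\Pi$ through a cyclic group, and the kernel consists of homotheties of
$T_P\PP^2$. If this kernel had odd order, $A_F$ would contain a unique
involution, a reflection, and its mirror would be fixed by~$F$. Thus, the
kernel contains~$-1$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop.descent}}
If $E$ splits, the pair $(\PP^2,D)$ descends to a curve in a Severi--Brauer
surface over~$\kk$. This surface has the rational cycle $\sum\mu(P)P$ of
degree prime to~$3$; hence, it is~$\PP^2$, as required.

Assume that $E$ does not split, and apply Lemma~\ref{lem.node}. Choose
coordinates so that $P=(0:0:1)$ and $\iota$ is $z\mapsto-z$. The equation
of~$D$ is
\[
q_2z^4+q_4z^2+q_6=0,\qquad q_2=xy,
\]
where $q_i$ is a form of degree~$i$ in $x,y$. Since $D$ is reduced, the forms
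$q_6$ and $d:=q_4^2-4q_2q_6$ are nonzero. The group~$F$ commutes with~$\iota$
and therefore preserves the zero divisors of these forms in~$\Pi$. It
interchanges the two tangents $q_2=0$.

For $t\in\Pi$, put $e(t):=4-\chi((D\cap t)\smallsetminus P)$. Since
$\chi(D)=-18+19=1$, we have $\sum e(t)=8$. The nonzero values are as follows:
\[
\begin{array}{c|ccc}
q_2\ne0&q_6=0\ne d&d=0\ne q_6&q_6=d=0\\\hline
e&1&2&3
\end{array}
\]
\[
\begin{array}{c|cccc}
q_2=0&q_4q_6\ne0&q_6=0\ne q_4&q_4=0\ne q_6&q_4=q_6=0\\\hline
e&2&3&4&3
\end{array}
\]
Lines of each kind occur an even number of times, and each of $q_6$, $d$
vanishes somewhere. If the tangents were of one of the first three kinds, the
sum would be at least $2(2+3)$, $2(3+2)$, or $2(4+1)$, which is too large.
Hence, both tangents are components of~$D$. Away from them, $d$ has no zeros
and $q_6$ has exactly two. So $d=\lambda^2(xy)^4$, $\lambda\ne0$, and the
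equation takes the form
\[
xy(z^2-b_+)(z^2-b_-)=0,\qquad b_+-b_-=\lambda xy,
\]
with quadratic forms~$b_\pm$. If $b_+b_-$ vanished on one tangent, it would
vanish on both; then $b_\pm$ would be multiples of~$xy$, and $q_6$ would have
no other zeros. Thus, $b_+$ and~$b_-$ are coprime and have two zeros together,
so they are squares. After rescaling, $b_\pm=(x\pm y)^2$. But then $D$ is
defined over~$\Q$ and $E$ splits, a contradiction.\qed

\section{The computation}\label{S.computation}

Throughout this section, $D$ is \emph{reducible}, with $r$ components. If $D$
is divided into two parts, their intersection index is $5$, $8$, or~$9$. The
singularities of one component have total $\delta$-invariant at most~$6$. In
particular, $D$ has no points $\bA_{14}$ or~$\bA_{19}$. Hence $\eps_p\in U$
for all $p\ge5$, and $\eps_3\in U$ unless $\bS\supset\bA_{11}$. The points
$\bA_{4i-1}$ and $\bD_{\rm odd}$, whose discriminants have elements of
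order~$4$, are called \emph{$4$-points}.

\subsection{The discriminants}\label{s.discr}
For a finite abelian group, let $c:=\sum(q-1)$, where $q$ runs over the orders
of its primary cyclic summands of odd order. This number does not increase in
subquotients. One has $c(\discr P)\le\mu(P)$, and
$c(\discr P)\le\mu(P)-\delta(P)$ if $P$ has several branches. Therefore,
$c(\cN)\le19-5=14$. Since $\ell(\cN_p)\le2$, the odd part~$m$ of
$\Delta=2^am$ is one of
\begin{equation}\label{eq.m}
\begin{array}{ll}
\omega\le1:&1,\ 3,\ 5,\ 7,\ 9,\ 11,\ 13,\ 25,\ 27,\ 49;\\
\omega=2:&15,\ 21,\ 33,\ 35,\ 39,\ 45,\ 55,\ 63,\ 75,\ 99,\ 135,\ 147,\ 175,\ 225;\\
\omega=3:&105,\ 315.
\end{array}
\end{equation}
If $a\ge5$, then $\bS$ contains either~$\bA_{15}$, or $\bA_7$ and another
$4$-point. Hence $c(\cN)\le9$ and $m\in\{1,3,5,7,9,15,21,25,45\}$. If $a\ge6$,
then $\bS$ contains $\bA_{15}+\bA_3$ or~$2\bA_7$, so that $a=6$ and
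$m\in\{1,3,5,9\}$.

\begin{proposition}\label{prop.cyclic}
The group~$C$ is cyclic unless $\bS=\bA_{11}+\bA_7+\bA_1$.
\end{proposition}

\begin{proof}
\emph{The odd part.} Let $f$ be the conductor of~$\cO$, $h_K$ the class number
of~$K$, and $\chi_K$ its character. Then \cite[Theorem~7.24]{Cox}
\[
[H:K]=\frac{h_K}{[\cO_K^\times:\cO^\times]}
 \prod_{p^j\|f}p^{j-1}\bigl(p-\chi_K(p)\bigr).
\]
For the fields allowed by~\eqref{eq.m}, $h_K$ is a power of two, except that
it is $6$ for $\Q(\sqrt{-26})$ and $12$ for $\Q(\sqrt{-110})$; in these two
cases, $f=1$. A factor of the product has odd part~$3$ if $p=2$ is inert, if
$p=3$ and $27\mid m$, if $p=5$ is inert, or if $p=7$ splits. Otherwise, it is
a power of two. No~$m$ in~\eqref{eq.m} is divisible by two of the numbers
$27$, $25$,~$49$. If $m$ is divisible by one of them and $2$ is inert, then
$K=\Q(\sqrt{-3})$ and the denominator is~$3$. Thus, the odd part of $[H:K]$ is
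at most~$3$.

\emph{The $2$-part.} The Galois group of the genus field over~$K$ has rank at
most~$\omega$ if $a\le4$, and rank $\omega+1$ if $a\ge5$. It suffices to find,
respectively, $\omega-1$ or $\omega$ elements of~$U$ that are independent in
this group. We use~\eqref{eq.Hilbert}, assuming first that
$\bS\not\supset\bA_{11}$.

Let $a\le4$ and $\omega=2$. In the following table, $\eps_p$ changes the sign
of $\sqrt e\in H$:
\[
\begin{array}{c|ccccc}
m&15,45,135&75&21,147&35,175&33,99\\\hline
(p,e)&(5,-3)&(3,5)&(3,-7)&(7,5)&(11,-3)
\end{array}
\]
For $m=39$, $55$, $63$, the rank is already one if $a\le2$. If $a=3$, take
$(p,e)=(3,2)$, $(11,2)$, $(3,-3)$, respectively; if $a=4$, take $(3,-1)$,
$(11,-1)$, $(7,-1)$. For $m=225$, one has $\cK_5=0$, since otherwise
$\bS\supset4\bA_4$ and $9\nmid m$. Then either $\bS\supset2\bA_4$, and
$\rho_5$ moves~$\sqrt5$, or $\bS\supset\bA_9+\bA_4+2\bA_2$, and $\rho_3$
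moves~$\sqrt{-3}$. (Whenever $\rho_3$ is used, $\cK_3=0$ because the total
weight is less than~$6$.) If $\omega=3$, then $\eps_5$ moves~$\sqrt{-3}$,
whereas $\eps_7$ fixes~$\sqrt{-3}$ and moves~$\sqrt5$.

Let $a\ge5$. If $m$ is square free, then $\omega\le2$ and the
elements~$\eps_p$, $p\mid m$, act on $\Q(\sqrt{-1},\sqrt2)$ as distinct
involutions. If $\Delta=32\cdot9$, then $\eps_3$ moves~$\sqrt{-3}$, and if
$\Delta=32\cdot25$, then $\eps_5$ moves~$\sqrt5$. If $\Delta=64\cdot9$ or
$32\cdot45$, the two $4$-points leave Milnor number at most $5$ or~$9$,
respectively, which forces $\bS\supset2\bA_2$. Then $\rho_3$
moves~$\sqrt{-3}$ and fixes~$\sqrt2$, and in the second case $\eps_5$
moves~$\sqrt2$.

Now let $\bS\supset\bA_{11}$. If $a\ge5$, we have the exceptional set. For
$a\le4$, the element~$\eps_3$ was needed only for $m=75$ or for $m$ divisible
by~$7$ or~$13$. Then $\bS$ is $\bA_{11}+2\bA_4$, $\bA_{11}+\bA_6+\bA_2$, or
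$\bA_{11}+\bA_6+2\bA_1$. In the first two cases $D$ cannot be reducible, since
the branches at~$\bA_{11}$ meet with index~$6$. In the last case,
$\Delta=168$ and $\eps_7$ moves~$\sqrt{-2}$.
\end{proof}

\subsection{The case $K\subset\kk$}
Let $\xi\in\cS_2$ satisfy $2^j\xi=0$ and $\xi^2=\nu/2^{j-1}\bmod2\Z$, with
$j\ge1$ and $\nu$ odd. Put $t_\xi(x):=x-\nu^{-1}2^j(x\cdot\xi)\xi$. The flip
of a $4$-point~$P$ acts on~$\cS_2$ as~$t_{2\alpha}$, where $\alpha$ generates
$(\discr P)_2$. The flip of $\bD_{\rm even}$ and the transposition of two
nodes act as~$t_\xi$ with $j=1$.

\begin{lemma}\label{lem.t}
If some $g\in G$ acts on~$\cS_2$ as~$t_\xi$ with $\xi\in\cK^\perp$, then
$K\not\subset\kk$.
\end{lemma}

\begin{proof}
Lift the class of~$\xi$ in~$\cN$ to $y\in T_2^*$. Then $2^jy\in T_2$ and
$y^2=-\nu'/2^{j-1}$, where $\nu'\equiv\nu\bmod2^j$. The reflection against~$y$
preserves~$T_2$ and acts on~$\cN_2$ as~$g$. Corollary~\ref{cor.K} applies.
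\end{proof}

\begin{proposition}\label{prop.K}
If $K\subset\kk$, then $\kk=K$.
\end{proposition}

\begin{proof}
We will show that
\begin{equation}\label{eq.goal}
\Delta\in\{12,28,60\},\quad\text{or}\quad
\Delta\in\{16,48,112,240\}\ \text{ and }\ \bS\not\supset\bA_{11}.
\end{equation}
This suffices. For $\Delta=12$, $16$, $28$ one has $H=K$. For $\Delta=48$,
$60$, $112$, $240$, the field~$H$ is the genus field, and $\Gal(H/K)$ is
generated by $\eps_3$, by~$\eps_5$, by~$\eps_7$, or by $\eps_3,\eps_5$,
respectively.

Put $\cM:=2\cS_2$ and $\cH:=2\cK_2$. The group~$\cM$ has one cyclic summand
for each $4$-point and carries the nondegenerate pairing
$\langle2x,2y\rangle:=2(x\cdot y)\bmod\Z$. The subgroup~$\cH$ is isotropic,
$2\cK_2^\perp\subset\cH^\perp$, and $2\cN_2$ is a subquotient of
$\cH^\perp/\cH$. By Lemma~\ref{lem.t},
\begin{equation}\label{eq.support}
\text{each $4$-point other than $\bA_{11}$ is in the support of $\cH$}.
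\end{equation}
Let $v(\bA_{4i-1}):=i$ and $v(\bD_{\rm odd}):=1$, and let $v$ be the sum over
all $4$-points. Then $|\cM|\le2^v$ and $c(\cN)\le19-3v$; in particular,
$v\le6$. An element of order two in~$\cH$ is represented by half the sum of
disjoint exceptional curves, $2v(P)$ for each point~$P$ of its support. The
number of such curves must be $8$ or~$16$, see~\cite{Nikulin:Kummer}. So
$\sum v(P)=4$ over the support, and
\begin{equation}\label{eq.small}
\cH\ne0\quad\text{implies}\quad m\in\{1,3,5,7,9,15\}.
\end{equation}
Write $T=T^\circ(2)$ as in Corollary~\ref{cor.K}.

\emph{Case 1: $\det T^\circ$ is even.} Then $2\cN_2$ is non-cyclic of order
$2^{a-2}$. There are at least two $4$-points, so $\cH\ne0$
by~\eqref{eq.support}, and $|\cM|\ge2^{a-2}|\cH|^2\ge16$. This
excludes~$\bA_{11}$, in whose presence $|\cM|\le8$. If $|\cH|\ge4$, then
$v=6$ and $\Delta=16$. If $|\cH|=2$, then $v=4$ by~\eqref{eq.support}, whence
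$|\cM|=16$ and $a=4$. By~\eqref{eq.small}, it remains to exclude $m=5,9$.
There are three possibilities for the $4$-points.
\begin{itemize}
\item Two points~$\bA_7$. If $m=5$ or~$9$, the other points are $\bA_4+\bA_1$
or $2\bA_2+\bA_1$. An element $x\in\cS_2$ such that $2x$ generates~$\cH$ has
square $1$ or $1\pm\frac12\bmod2\Z$, so it cannot lie in~$\cK$.
\item One point~$\bA_7$ and two others. Then $\cH$ is generated by $(2,1,1)$
in $\cM=\Z/4\oplus(\Z/2)^2$, and $\cH^\perp/\cH$ is cyclic, generated by
$(1,1,0)$. This is impossible.
\item Four points. Then $\cH$ is generated by $(1,1,1,1)\in(\Z/2)^4$, and the
pairing on~$\cH^\perp$ is alternating. So all squares in~$\cN_2$ lie
in~$\frac12\Z$. This means that $T_2(\frac14)$ is even and unimodular, and
$m\equiv3\bmod4$.
\end{itemize}

\emph{Case 2: $\det T^\circ$ is odd.} Then $\cN_2=(\Z/2)^2$, $\Delta=4m$, and
$m\equiv3\bmod4$. If $\cH\ne0$, we are done by~\eqref{eq.small}. Let $\cH=0$.
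The only possible $4$-point is~$\bA_{11}$. Its class of order two would lie in
$\cK^\perp\smallsetminus\cK$, and any $x\in\cK_2^\perp$ not orthogonal to this
class would have order four in~$\cN$. So there are no $4$-points, and $\cS_2$
is a vector space.

Define $\kappa\in\cS_2$ by $x\cdot\kappa=x\cdot x\bmod\Z$ for all
$x\in\cS_2$. Since the squares in~$\cN_2$ are integral, $\kappa\in\cK$; also,
$\kappa\ne0$, as $(h/2)^2=\frac12$. A point with $b$ branches contributes
$b-1$ to $\dim\cS_2$, and $1=\chi(D)\le2r-\sum(b-1)$. Hence
\[
4\le2+2\dim\cK_2=\dim\cS_2\le2r.
\]

Let $r=2$. Then $\cK_2=\{0,\kappa\}$, and any class of integral square is
orthogonal to it. By Lemma~\ref{lem.t}, there is no point $\bD_{\rm even}$ and
at most one node. So exactly three points contribute to~$\cS_2$, each of type
$\bA_{2j-1}$ with $j$ odd or of type~$\bE_7$, for which we put $j=3$. One has
$7\le\sum j\le11$ and $\kappa^2=\frac12(1-\sum j)=0\bmod2\Z$. Hence, the
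triple is $(1,3,5)$ or $(3,3,3)$, and the other points have total Milnor
number at most~$4$. It follows that $m\mid225$, i.e., $m=3$, $15$, or~$75$. If
$m=75$, then $\bS=\bA_9+\bA_5+\bA_4+\bA_1$. With $e$ the exceptional class
over the node, $\frac12(h+e)$ is a nonzero isotropic element of~$\cN_2$. Then
$T^\circ_2$ is hyperbolic and $m\equiv7\bmod8$, a contradiction.

Let $r\ge3$. Apart from $\bA_2$, $\bA_5$, $\bE_6$, at most one point
contributes to the odd part of~$\cS$: it is $\bA_4$ or~$\bA_6$ on a quartic,
or~$\bA_9$ where a conic meets a cubic. So $m=3$, $7$, $15$, or~$63$. If
$m=63$, then $D$ consists of a quartic and two lines, and
$\bS=\bA_6+2\bA_5+3\bA_1$. Since $\dim\cK_2=2$, there is a nonzero class
$x\in\cK_2\cap\discr\bS$. By Theorem~\ref{th.types}(1), its support is
$2\bA_5+2\bA_1$. Then $x+\kappa$ is the class of $\frac12(h+e)$, where $e$
lies over the third node. This contradicts Theorem~\ref{th.types}(2), and
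\eqref{eq.goal} is proved.
\end{proof}

\subsection{The set of singularities $\bA_{11}+\bA_7+\bA_1$}\label{s.exception}
Here $\cK_3=0$, and $\cK_2\ne0$ because $\ell(\cS_2)=4$. The classes of order
two in the four summands of~$\cS$ have squares $-3$, $-2$, $-\frac12$,
$\frac12$. The only isotropic sum allowed by Theorem~\ref{th.types} is that of
the last three. It is not divisible by two, so it generates~$\cK$. The
resulting lattice~$N$ satisfies both conditions of Theorem~\ref{th.types}, and
\[
-\cN=\langle\tfrac14\rangle\oplus\langle\tfrac38\rangle\oplus\langle\tfrac23\rangle.
\]
The first and last summands come from~$\bA_{11}$. The second is generated by
$\beta:=\alpha+h/2$, where $\alpha$ generates $\discr\bA_7$. This is the
discriminant form of $\Z y_1\oplus\Z y_2$, $y_1^2=4$, $y_2^2=24$. So the
lattice type exists and is unique, and we can take~$D$ with this lattice~$T$
and with $\gamma:=y_1/4$ generating the first summand. One has $\Delta=96$ and
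$H=\Q(\sqrt{-1},\sqrt2,\sqrt3)$.

The group $G=(\Z/2)^2$ is generated by the two flips, and
$\SO(T)=\{\pm1\}\subset U$. On the other hand, $|\OO(\cN)|\ge16$: in addition
to the eight sign changes, there is the isometry $\gamma\mapsto\gamma+4\beta$,
$\beta\mapsto3\beta+2\gamma$. Hence \eqref{eq.cosets} has at least four
elements, and $[\kk:\Q]\ge4$. Let $\tau$ be the reflection against~$y_1$. Then
$\tau\eps_2\in\OO^\pm$ matches the flip of~$\bA_7$. Since $(-1,96)_2=-1$ and
$(3,96)_2=1$, the involution $\Phi(\tau\eps_2)$ fixes $\sqrt{-1}$
and~$\sqrt3$. Thus, $\kk=\Q(\sqrt{-1},\sqrt3)$.

\section{Proofs}\label{S.proofs}

\subsection{Proof of Theorems~\ref{th.main} and~\ref{th.field}}
By Proposition~\ref{prop.moduli}, the $n$ curves form one Galois orbit, so the
field of moduli~$\kk$ has degree~$n$. By Proposition~\ref{prop.descent}, $D$
has an equation over~$\kk$. This proves statement~(1) and
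Theorem~\ref{th.field}. An automorphism of~$\C$ fixing the coefficients of an
equation fixes the class of the curve, and hence fixes~$\kk$. This proves~(2).

For~(3), let $n>2$. If $K\not\subset\kk$ and $C$ is cyclic, then $|C|=n$ and
$\Gal(\kk K/\Q)$ is dihedral of order~$2n$. The subfield~$\kk$ is fixed by a
non-central involution, so $\kk K$ is its normal closure. For reducible
curves, it remains to apply Propositions~\ref{prop.cyclic} and~\ref{prop.K}
and \S\ref{s.exception}.

For irreducible curves, we use the classification as presented in
\cite[\S2]{AD}. The group~$\cK$ has odd order, so $h/2\in\cN$ is an element of
order two and square~$\frac12$. By Corollary~\ref{cor.K}, $K\not\subset\kk$.
One has $n\le3$, except for $\bA_{13}+\bA_6$ and $\bA_{14}+\bA_4+\bA_1$. In
these two cases, $\Delta=196$ or~$300$, and the class group is $\Z/4$
or~$\Z/6$. Hence $C$ is always cyclic.\qed

\subsection{Proof of Theorem~\ref{th.irreducible}}
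According to \cite[\S2]{AD}, if a maximizing set of singularities is realized
by more than one irreducible curve, then either $\cK=0$ for all these curves,
or $\cK=\Z/3$ for all of them and the set is one of the four with parentheses
in Table~\ref{tab}. In the latter case, the support of~$\cK$ has weight~$6$,
so $\cK$ is unique up to symmetry. This proves the first statement.

The sets in Table~\ref{tab} are all those in question with $n>1$, and $n=2$
or~$3$, see~\cite{AD}. Let $n=2$. As $K\not\subset\kk$, one has
$\kk K=K(\sqrt e)$ for a square free $e>1$. Then $\kk=\Q(\sqrt e)$ if the
curves are real and $\kk=\Q(\sqrt{-e\Delta})$ otherwise; which is the case is
recorded in~\cite{AD}. The root~$\sqrt e$ lies in the genus field and is fixed
by $U\cap\SO(\hat V)$. By \S\ref{s.genus}, there is a single candidate, once
the element of~$U$ shown below is taken into account:
\[
\begin{array}{c|ccccccccc}
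\Delta&20&24&36&52&56&80&156&196&392\\\hline
e&5&2&3&13&2&5&13&7&14
\end{array}
\]
\[
\begin{array}{c|cccccccccc}
\Delta&84,336&120&132&180,720&264&360&420&504&900&1400\\\hline
U\ni&\eps_3&\eps_3\eps_5&\eps_3&\eps_3&\eps_{11}&\eps_5&\eps_3,\eps_5&\eps_3&\rho_5&\rho_5\\
e&7&2&3&5&33&6&21&2&3&2
\end{array}
\]

If $n=3$, then $\Delta$ is one of $44$, $104$, $108$, $140$, $216$, $300$,
$396$, $440$, $540$, $1080$, $1260$, and $[H:K]$ is $3$, $6$, or~$12$. Hence,
$H$ has a unique cubic subfield up to conjugation. A cubic field of
discriminant~$-\Delta'$ lies in the ring class field of any discriminant
$-f^2\Delta'$, see~\cite{Hasse}. This identifies~$\kk$ with the field in the
table.\qed

\end{document}
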